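\documentclass[a4paper,10pt]{article}

\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theoremext}{Theorem}
\renewcommand{\thetheoremext}{\Alph{theoremext}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\io}{\int_\Omega}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\pb}{\overline{\psi}}
\newcommand{\nb}{\overline{n_0}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{A heat flow proof of two functional inequalities and a short proof of eventual smoothness in a chemotaxis-Navier--Stokes system with rotational flux}
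\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent By integrating the Sobolev--Poincar\'e inequality along the Neumann heat flow, we show that
\[
\left|\int_G \varphi(\psi-\pb)\right|^2\le \frac{1}{\beta_0}\left\{\int_G\psi\right\}\left\{\int_G\psi\ln\frac{\psi}{\pb}\right\}\int_G|\nabla\varphi|^2
\]
on every bounded Lipschitz domain $G\subseteq\R^2$, with an explicit $\beta_0>0$. Both of Heihoff's functional inequalities follow at once. The proof needs neither the Trudinger--Moser inequality nor a variational argument.

\medskip\noindent
We also give a shorter proof of Heihoff's theorem that generalized solutions of a planar chemotaxis-Navier--Stokes system with matrix-valued sensitivity eventually become classical and stabilize. Here the simplification is that the signal and the cell density can be estimated without any information about the fluid velocity.
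\end{abstract}

\section{Introduction}

\paragraph{Two functional inequalities.}
In the plane, functions with square integrable gradient are exponentially integrable (\cite{Trudinger}, \cite{Moser}), so they can be paired with densities of finite entropy. Inequalities expressing this were used in \cite{WinklerSmallMass} and \cite{HeihoffExistence} to control buoyancy in chemotaxis-fluid systems. They contain an additive multiple of the mass, which makes them ill suited to integration over unbounded time intervals. Heihoff \cite{Heihoff} showed that this term can be dropped, and his inequalities have since been applied to other taxis systems (\cite{Fuest}).

Our first aim is a simpler proof of his result. Let $G\subseteq\R^2$ be a bounded Lipschitz domain and write $\overline{w}\coloneqq\frac1{|G|}\int_G w$. The embedding $W^{1,1}(G)\hookrightarrow L^2(G)$ and the Poincar\'e inequality provide $\kappa>0$ such that
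\begin{equation}\label{eq:SP}
\int_G|w-\overline{w}|^2\le\kappa\left\{\int_G|\nabla w|\right\}^2\qquad\text{for all }w\in W^{1,1}(G).
\end{equation}

\begin{theorem}\label{thm:ineq}
Let $G\subseteq\R^2$ be a bounded Lipschitz domain and $\beta_0\coloneqq\frac1{2\kappa}$. Let $\psi\in L^p(G)$, $p>1$, be positive. Then
\begin{equation}\label{eq:ineq1}
\int_G\varphi(\psi-\pb)\le\frac1a\int_G\psi\ln\frac{\psi}{\pb}+\frac{a}{4\beta_0}\left\{\int_G\psi\right\}\int_G|\nabla\varphi|^2
\end{equation}
for all $\varphi\in W^{1,2}(G)$ and $a>0$. If $\ln\psi\in W^{1,2}(G)$, then also
\begin{equation}\label{eq:ineq2}
\int_G\psi\ln\frac{\psi}{\pb}\le\frac1{\beta_0}\left\{\int_G\psi\right\}\int_G|\nabla\ln\psi|^2.
\end{equation}
\end{theorem}

\noindent This contains \cite[Theorem 1.1]{Heihoff}, where $G$ is finitely connected with $C^2$-boundary.

\paragraph{Key ideas.}
The proof in \cite{Heihoff} starts from the Trudinger--Moser inequality, constructs minimizers of an associated functional, bounds them by elliptic regularity theory and shows that they vanish when a parameter is small. The variational part could be replaced by the textbook bound for the Laplace transform of a centred sub-Gaussian variable (\cite[Proposition 2.5.2]{Vershynin}), combined with entropy duality as in \cite{BobkovGoetze}. That route would still depend on the Trudinger--Moser inequality.

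We use only \eqref{eq:SP}. Let $\psi$ evolve by the heat equation. By \eqref{eq:SP}, the rate at which its entropy decreases dominates its squared $L^2$-distance from the mean. The time integral of this squared distance is half the squared $H^{-1}$-norm of $\psi-\pb$. So the entropy controls that norm, which is what \eqref{eq:ineq1} asserts.

Integrating a dissipation inequality along a flow is the method of Otto and Villani \cite{OttoVillani}. The closest argument we know is that of Carlen, Carrillo and Loss \cite{CCL}, who derive the sharp logarithmic Hardy--Littlewood--Sobolev inequality in $\R^2$ from a Gagliardo--Nirenberg inequality along a fast diffusion flow; see also \cite{Dolbeault} and \cite{DEJ}. As no sharp constant is sought here, the linear flow suffices. The lower bound for the dissipation that we integrate is well known. It appears in \cite{Heihoff} too, where it serves to estimate the buoyancy term.

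\paragraph{A chemotaxis-Navier--Stokes system.}
The application in \cite{Heihoff} concerns the model
\begin{equation}\label{eq:system}
\left\{\;\begin{aligned}
n_t+u\cdot\nabla n&=\Delta n-\nabla\cdot(nS(x,n,c)\nabla c),\\
c_t+u\cdot\nabla c&=\Delta c-nf(c),\\
u_t+(u\cdot\nabla)u&=\Delta u+\nabla P+n\nabla\phi,\qquad\nabla\cdot u=0,
\end{aligned}\right.
\end{equation}
for bacteria of density $n$ that consume a signal $c$ while swimming in a fluid with velocity $u$ and pressure $P$ (\cite{Tuval}). Rotational motion leads to a matrix-valued sensitivity $S$ (\cite{XueOthmer}). For suitable scalar $S$, planar solutions are globally classical and stabilize (\cite{WinklerExistence}, \cite{WinklerStabilization}). For matrices the underlying energy structure is lost. Classical solutions then exist for small signals (\cite{Cao}), while eventual smoothness for large data was proved in \cite{WinklerRotational} for Stokes fluids and in \cite{Heihoff} for \eqref{eq:system}. The recent global regularity results in \cite{ShiWangYang} (scalar sensitivity, no fluid) and \cite{AhnHwang} (signal production) do not cover \eqref{eq:system}.

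\paragraph{Eventual smoothness of solutions.}
From now on, $\Omega\subseteq\R^2$ is a bounded convex domain with smooth boundary, $\cP$ is the Helmholtz projection and $A=-\cP\Delta$ is the Stokes operator with no-slip conditions in $L^2_\sigma(\Omega)$. We impose
\begin{equation}\label{eq:bc}
(\nabla n-nS(x,n,c)\nabla c)\cdot\nu=0,\quad\nabla c\cdot\nu=0,\quad u=0\qquad\text{on }\partial\Omega
\end{equation}
and $(n,c,u)(\cdot,0)=(n_0,c_0,u_0)$, and we assume that
\begin{equation}\label{eq:hyp}
\left\{\;\begin{aligned}
&f\in C^1([0,\infty)),\quad f(0)=0,\quad f>0\text{ on }(0,\infty),\qquad \phi\in W^{2,\infty}(\Omega),\\
&S\in C^2(\Ob\times[0,\infty)^2;\R^{2\times2}),\quad|S(x,n,c)|\le S_0(c)\text{ with }S_0\text{ nondecreasing},\\
&n_0\in C^\iota(\Ob),\quad n_0>0\text{ in }\Ob,\quad c_0\in W^{1,\infty}(\Omega),\quad c_0>0\text{ in }\Omega,\quad u_0\in D(A^\vartheta)
\end{aligned}\right.
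\end{equation}
for some $\iota>0$ and $\vartheta\in(\frac12,1)$. The solutions under study are defined by the following construction. It uses cut-off functions $\rho_\eps\in C_0^\infty(\Omega)$ and $\chi_\eps\in C_0^\infty([0,\infty))$ with values in $[0,1]$ that increase pointwise to $1$ as $\eps\searrow0$.

\begin{theoremext}[\cite{HeihoffExistence}]\label{thm:existence}
Assume \eqref{eq:hyp}. For $\eps\in(0,1)$, the above problem with $S$ replaced by $S_\eps\coloneqq\rho_\eps(x)\chi_\eps(n)S$ has a classical solution $(n_\eps,c_\eps,u_\eps,P_\eps)$ with $n_\eps>0$, $c_\eps\ge0$ and
\[
n_\eps,\;c_\eps,\;u_\eps\in C^0(\Ob\times[0,\infty))\cap C^{2,1}(\Ob\times(0,\infty)).
\]
Along some sequence $\eps_j\searrow0$, the triples $(n_\eps,c_\eps,u_\eps)$ converge almost everywhere to a global mass-preserving generalized solution $(n,c,u)$ of the original problem.
\end{theoremext}

\noindent We use only the convergence, so the definition of generalized solutions is not needed. Our second aim is a short proof of \cite[Theorem 1.2]{Heihoff}.

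\begin{theorem}\label{thm:smooth}
Assume \eqref{eq:hyp} and let $(n,c,u)$ be as in Theorem~\ref{thm:existence}. There are $t_0>0$ and $P\in C^{1,0}(\Ob\times[t_0,\infty))$ such that $n$, $c$ and $u$ belong to $C^{2,1}(\Ob\times[t_0,\infty))$ and $(n,c,u,P)$ solves \eqref{eq:system} and \eqref{eq:bc} classically for $t>t_0$. Moreover,
\[
(n,c,u)(\cdot,t)\to(\nb,0,0)\qquad\text{in }C^2(\Ob)\text{ as }t\to\infty.
\]
\end{theorem}

\paragraph{Key ideas.}
The proof in \cite{Heihoff} shows that a functional coupling all three unknowns becomes small and stays small. It then works up to H\"older estimates for the approximate solutions, using fractional powers of the Stokes operator. We avoid these steps by treating one unknown at a time, with quantities to which incompressible transport does not contribute.

First, $c_\eps$ decays in $L^1$, and hence in $L^\infty$ by the argument of Nash \cite{Nash}, which we run as an iteration in the manner of \cite{Alikakos}. Second, once $c_\eps$ is small, $\io n_\eps^p(1+\lambda c_\eps^2)$ decreases for a suitable $\lambda$, and the same Nash argument bounds $n_\eps$ in $L^8$. Third, $u_\eps$ is then a planar Navier--Stokes flow with a force bounded in $L^2$. At this point we let $\eps\searrow0$, and linear theory does the rest.

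These tools are not new. Weighted $L^p$-functionals for small signals are used in \cite{Tao} and \cite{Cao}, and the plan of waiting for the signal to become small is Winkler's (\cite{WinklerStabilization}, \cite{WinklerHowFar}; see also \cite{WinklerRotational}). That Nash's estimate ignores solenoidal drifts is classical; a recent use in chemotaxis is \cite[Lemma 2.2]{AhnHwang}. Besides Theorem~\ref{thm:existence}, we quote only standard embedding inequalities and linear theory, and no result of \cite{Heihoff}.

\section{Two functional inequalities based on the Sobolev--Poincar\'e inequality}

In this section $G$, $\beta_0$ and $\psi$ are as in Theorem~\ref{thm:ineq}. We write $\|\cdot\|_q$ for the $L^q$-norm and set
\[
m\coloneqq\int_G\psi,\qquad H(\psi)\coloneqq\int_G\psi\ln\frac{\psi}{\pb}.
\]
The entropy $H(\psi)$ is finite, and it is nonnegative by Jensen's inequality.

\subsection{Entropy dissipation along the heat flow}

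\begin{lemma}\label{lem:key}
For all $\varphi\in W^{1,2}(G)$,
\begin{equation}\label{eq:key}
\left|\int_G\varphi(\psi-\pb)\right|\le\left(\frac{m\,H(\psi)}{\beta_0}\right)^{1/2}\|\nabla\varphi\|_2.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\frac1k\le\psi\le k$ for some $k$. Indeed, $\varphi\in L^{p/(p-1)}(G)$, so the general case follows by truncating $\psi$ at these levels and using dominated convergence.

Let $(e_j)_{j\ge0}$ be an orthonormal basis of Neumann eigenfunctions of $-\Delta$ with eigenvalues $0=\lambda_0<\lambda_1\le\dots$, and let $\varphi_j$ and $\psi_j$ be the coefficients of $\varphi$ and $\psi$. The heat flow $w(t)\coloneqq\sum_je^{-\lambda_jt}\psi_je_j$ belongs to $C^0([0,\infty);L^2(G))\cap C^1((0,\infty);W^{1,2}(G))$. It has mass $m$ and takes values in $[\frac1k,k]$ by the weak maximum principle. Testing $w_t=\Delta w$ with $\ln w$ and applying the Cauchy--Schwarz inequality and \eqref{eq:SP}, we get
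\[
-\ddt H(w)=\int_G\frac{|\nabla w|^2}{w}\ge\frac1m\left\{\int_G|\nabla w|\right\}^2\ge\frac1{\kappa m}\int_G|w-\overline{w}|^2=\frac1{\kappa m}\sum_{j\ge1}e^{-2\lambda_jt}\psi_j^2.
\]
As $H\ge0$, integration over $t\in(0,\infty)$ gives $\sum_{j\ge1}\psi_j^2/\lambda_j\le2\kappa m\,H(\psi)$. Therefore
\[
\left|\int_G\varphi(\psi-\pb)\right|^2=\Bigg|\sum_{j\ge1}\varphi_j\psi_j\Bigg|^2\le\sum_{j\ge1}\frac{\psi_j^2}{\lambda_j}\;\sum_{j\ge1}\lambda_j\varphi_j^2\le2\kappa m\,H(\psi)\,\|\nabla\varphi\|_2^2.\qedhere
\]
\end{proof}

\subsection{Proving the functional inequalities}

\begin{proof}[Proof of Theorem~\ref{thm:ineq}]
Inequality \eqref{eq:ineq1} follows from \eqref{eq:key} and $xy\le\frac1ax^2+\frac a4y^2$. For \eqref{eq:ineq2} we take $\varphi=\ln(\psi/\pb)$, as in \cite{Heihoff}. Then $\int_G\varphi\le0$ by Jensen's inequality, so
\[
H(\psi)\le\int_G\varphi(\psi-\pb)\le\left(\frac{m\,H(\psi)}{\beta_0}\right)^{1/2}\|\nabla\ln\psi\|_2,
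\]
which gives \eqref{eq:ineq2}.
\end{proof}

\noindent Inserting \eqref{eq:ineq2} into \eqref{eq:key} yields the only form needed below:
\begin{equation}\label{eq:pairing}
\left|\int_G\varphi(\psi-\pb)\right|\le\frac m{\beta_0}\|\nabla\ln\psi\|_2\|\nabla\varphi\|_2.
\end{equation}

\begin{remark}
For bounded $\varphi$, the choice $\psi=e^\varphi$ and $a=1$ turns \eqref{eq:ineq1} into
\[
\int_Ge^\varphi\le|G|\exp\left(\overline{\varphi}+\frac1{4\beta_0}\int_G|\nabla\varphi|^2\right),
\]
and truncation extends this to all of $W^{1,2}(G)$. So the Trudinger--Moser type inequality from which \cite{Heihoff} deduces Theorem~\ref{thm:ineq} is a corollary here.
\end{remark}

\section{Eventual smoothness in the chemotaxis-Navier--Stokes system}

We now put $m\coloneqq\io n_0$, $M\coloneqq\|c_0\|_\infty$ and $\sigma\coloneqq S_0(M)$. All constants and waiting times are independent of $\eps$, and $C$ may change from line to line. In the proofs of Sections~\ref{sec:first}--\ref{sec:bounds} we omit the index $\eps$. Since $u_\eps$ is solenoidal and vanishes on $\partial\Omega$, the transport terms drop out whenever we differentiate the integral of a function of $n_\eps$ and $c_\eps$.

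\subsection{First estimates for the approximate solutions}\label{sec:first}

The estimates of this subsection are also the starting point in \cite{Heihoff}. We include their proof.

\begin{lemma}\label{lem:basic}
For all $t>0$ we have $\io n_\eps=m$, $c_\eps\le M$, $\ddt\io c_\eps\le0$ and
\begin{equation}\label{eq:cp}
\ddt\io c_\eps^p\le-\io|\nabla c_\eps^{p/2}|^2\qquad\text{for }p\ge2.
\end{equation}
Moreover,
\begin{equation}\label{eq:basic}
\sup_{t>0}\io|u_\eps|^2+\int_0^\infty\!\io\Big(|\nabla c_\eps|^2+|\nabla u_\eps|^2+f(c_\eps)\Big)\le C.
\end{equation}
\end{lemma}

\begin{proof}
Integrating the first equation gives conservation of mass, and $c\le M$ by the maximum principle. Testing the second equation with $1$ and with $pc^{p-1}$ gives $\ddt\io c=-\io nf(c)$ and \eqref{eq:cp}. In particular, $nf(c)$ and $|\nabla c|^2$ have bounded integrals over $\Omega\times(0,\infty)$. So does $|\nabla\ln n|^2$, because $\io\ln n\le m$, $\io\ln n_0>-\infty$ and
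\[
\ddt\io\ln n=\io|\nabla\ln n|^2-\io\nabla\ln n\cdot S_\eps\nabla c\ge\frac12\io|\nabla\ln n|^2-\frac{\sigma^2}2\io|\nabla c|^2.
\]
Now apply \eqref{eq:pairing} with $\psi=n$, first to $\varphi=f(c)$ and then to $\varphi=u\cdot\nabla\phi$. The latter has mean zero and satisfies $\|\nabla\varphi\|_2\le C\|\nabla u\|_2$. We obtain
\begin{gather*}
\nb\io f(c)\le\io nf(c)+C\|\nabla\ln n\|_2\|\nabla c\|_2,\\
\frac12\ddt\io|u|^2+\io|\nabla u|^2=\io(n-\nb)\,u\cdot\nabla\phi\le C\|\nabla\ln n\|_2\|\nabla u\|_2.
\end{gather*}
Young's inequality and integration in time give \eqref{eq:basic}.
\end{proof}

\subsection{Uniform decay of $c_\eps$ in $L^\infty(\Omega)$}

The following form of Nash's argument will serve for both $c_\eps$ and $n_\eps$.

\begin{lemma}\label{lem:nash}
There is $K=K(\Omega)\ge1$ with the following property. Let $\tau\in(0,1]$, $B\ge0$, $E\in C^1([s,s+\tau])$ and $z(t)\in W^{1,2}(\Omega)$ satisfy
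\[
\|z\|_1\le B,\qquad E\le2\|z\|_2^2,\qquad E'\le-\|\nabla z\|_2^2\qquad\text{on }[s,s+\tau].
\]
Then $E(s+\tau)\le KB^2/\tau$.
\end{lemma}

\begin{proof}
Nash's inequality $2\|z\|_2^2\le N(\|z\|_1\|\nabla z\|_2+\|z\|_1^2)$, with $N=N(\Omega)\ge1$, gives $E\le NB\sqrt{-E'}+NB^2$. Put $K\coloneqq4N^2$. If $E(s+\tau)\le2NB^2$, we are done. Otherwise $E>2NB^2$ on the whole interval, since $E$ is nonincreasing. Then $E\le2NB\sqrt{-E'}$, that is, $(1/E)'\ge1/(KB^2)$, and we integrate.
\end{proof}

\begin{lemma}\label{lem:c}
We have $\sup_{\eps\in(0,1)}\|c_\eps(\cdot,t)\|_\infty\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Let $\delta>0$. As $f>0$ on $(0,M]$, there is $C_\delta$ such that $y\le\delta+C_\delta f(y)$ for $y\in[0,M]$. By Lemma~\ref{lem:basic},
\[
\io c(\cdot,t)\le\frac1t\int_0^t\!\io c\le\delta|\Omega|+\frac{C_\delta C}t.
\]
Hence $\|c(\cdot,t)\|_1\to0$ uniformly in $\eps$.

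Fix $t>0$ and let $s_k\coloneqq t+1-2^{-k}$. For $k\ge1$ and $p=2^k$, apply Lemma~\ref{lem:nash} on $[s_{k-1},s_k]$ to $E=\io c^p$, $z=c^{p/2}$ and $B=\io c^{p/2}(\cdot,s_{k-1})$. Its hypotheses hold by Lemma~\ref{lem:basic}, and it gives
\[
\|c(\cdot,s_k)\|_{2^k}\le(2^kK)^{2^{-k}}\|c(\cdot,s_{k-1})\|_{2^{k-1}}.
\]
Since $\prod_{k\ge1}(2^kK)^{2^{-k}}=4K$, we get $\|c(\cdot,t+1)\|_{2^k}\le\|c(\cdot,s_k)\|_{2^k}\le4K\|c(\cdot,t)\|_1$. Now let $k\to\infty$.
\end{proof}

\subsection{Eventual bounds for $n_\eps$ and $u_\eps$}\label{sec:bounds}

\begin{lemma}\label{lem:n}
There is $T>0$ such that
\[
\sup_{t\ge T}\|n_\eps(\cdot,t)\|_8+\int_T^\infty\!\io|\nabla n_\eps|^2\le C.
\]
\end{lemma}

\begin{proof}
Let $L\coloneqq112\sigma+32$ and $\omega(c)\coloneqq1+L^2c^2$. By Lemma~\ref{lem:c} there is $T_0>0$ such that $c\le L^{-2}$ for $t\ge T_0$. For these times,
\[
1\le\omega(c)\le2,\qquad0\le\omega'(c)\le2,\qquad\omega''(c)=2L^2.
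\]
For $p\in\{2,4,8\}$ put $E_p\coloneqq\io n^p\omega(c)$. Integration by parts gives
\begin{align*}
E_p'={}&-p(p-1)\io n^{p-2}\omega|\nabla n|^2-\io n^p\omega''|\nabla c|^2-\io n^{p+1}\omega'f(c)\\
&+\io n^{p-1}\nabla n\cdot\big(p(p-1)\omega S_\eps\nabla c-2p\omega'\nabla c\big)+p\io n^p\omega'\,\nabla c\cdot S_\eps\nabla c.
\end{align*}
For $t\ge T_0$, the second line is at most
\[
L\io n^{p-1}|\nabla n||\nabla c|+L\io n^p|\nabla c|^2\le\io n^{p-2}|\nabla n|^2+2L^2\io n^p|\nabla c|^2.
\]
Since $p(p-1)-1\ge p^2/4$, it follows that
\begin{equation}\label{eq:Ep}
E_p'\le-\io|\nabla n^{p/2}|^2\qquad\text{for }t\ge T_0.
\end{equation}
So Lemma~\ref{lem:nash}, with $z=n^{p/2}$ and $\tau=1$, turns a bound for $\io n^{p/2}$ on $[s,\infty)$, $s\ge T_0$, into a bound for $E_p\ge\io n^p$ on $[s+1,\infty)$. Starting from $\io n=m$, three applications bound $E_2$, $E_4$ and $E_8$ for $t\ge T\coloneqq T_0+3$. Integrating \eqref{eq:Ep} with $p=2$ bounds the gradient term.
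\end{proof}

\noindent For the fluid we use the classical planar enstrophy estimate (cf.\ \cite{Temam}). Let $Q_t\coloneqq\Omega\times(t,t+1)$, and let $W^{2,1}_q$ be the space of functions $z$ with $z,\nabla z,D^2z,z_t\in L^q$.

\begin{lemma}\label{lem:u}
For all $t\ge T+1$ we have $\|u_\eps\|_{W^{2,1}_2(Q_t)}\le C$.
\end{lemma}

\begin{proof}
Let $y\coloneqq\|\nabla u\|_2^2$. The Stokes estimate $\|u\|_{W^{2,2}(\Omega)}\le C\|Au\|_2$, Agmon's inequality $\|u\|_\infty^2\le C\|u\|_2\|u\|_{W^{2,2}(\Omega)}$ and Lemmas~\ref{lem:basic} and~\ref{lem:n} show that, for $t\ge T$,
\begin{equation}\label{eq:force}
\|u_t+Au\|_2\le\|(u\cdot\nabla)u\|_2+\|n\nabla\phi\|_2\le C\|Au\|_2^{1/2}y^{1/2}+C.
\end{equation}
As $y'=2\io u_t\cdot Au$, Young's inequality gives
\begin{equation}\label{eq:enstrophy}
y'+\|Au\|_2^2\le C(1+y)^2,\qquad\text{and hence}\qquad(\ln(1+y))'\le C(1+y).
\end{equation}
By \eqref{eq:basic}, $\int_0^\infty y\le C$. Thus $\ln(1+y(t))\le y(s)+C$ for $t\ge T+1$ and $s\in(t-1,t)$, and averaging over $s$ bounds $y(t)$. Now \eqref{eq:enstrophy} bounds $Au$ in $L^2(Q_t)$, and \eqref{eq:force} then bounds $u_t$.
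\end{proof}

\subsection{H\"older regularity of the limit $(n,c,u)$}

From here on, $(n,c,u)$ is the limit from Theorem~\ref{thm:existence}. It will solve linear problems of the two types
\begin{gather}
z_t+Az=\cP g,\label{eq:stokes}\\
z_t=\nabla\cdot(\nabla z-F)+g\quad\text{in }\Omega,\qquad(\nabla z-F)\cdot\nu=0\quad\text{on }\partial\Omega.\label{eq:conormal}
\end{gather}
We understand \eqref{eq:conormal} weakly: $z$ and $\nabla z$ are square integrable on bounded time intervals, and $\iint z\xi_t=\iint(\nabla z-F)\cdot\nabla\xi-\iint g\xi$ for all $\xi$ that are smooth up to $\partial\Omega$ and compactly supported in time.

\begin{lemma}\label{lem:limit}
The limit satisfies the bounds of Lemmas~\ref{lem:n} and~\ref{lem:u}, as well as $0\le c\le M$, $\nabla c\in L^2(\Omega\times(0,\infty))$ and
\begin{equation}\label{eq:decay}
\|c\|_{L^\infty(Q_t)}+\|n-\nb\|_{L^2(Q_t)}+\|u\|_{L^2(Q_t)}\to0\qquad\text{as }t\to\infty.
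\end{equation}
For $t>T+1$,
\begin{itemize}
\item $u$ solves \eqref{eq:stokes} with $g=g_u\coloneqq n\nabla\phi-(u\cdot\nabla)u$;
\item $c$ solves \eqref{eq:conormal} with $F=F_c\coloneqq cu$ and $g=g_c\coloneqq-nf(c)$;
\item $n$ solves \eqref{eq:conormal} with $F=F_n\coloneqq n(u+S(x,n,c)\nabla c)$ and $g=0$.
\end{itemize}
\end{lemma}

\begin{proof}
The bounds pass to the limit by weak lower semicontinuity. By the Poincar\'e inequality and Lemmas~\ref{lem:basic} and~\ref{lem:n}, $n_\eps-\nb$ and $u_\eps$ are bounded in $L^2(\Omega\times(T,\infty))$. Together with Fatou's lemma and Lemma~\ref{lem:c}, this gives \eqref{eq:decay}.

Let $t\ge T+1$. The functions $n_\eps$, $c_\eps$, $u_\eps$, $n_\eps f(c_\eps)$ and $n_\eps S_\eps(x,n_\eps,c_\eps)$ are bounded in $L^4(Q_t)$; for $u_\eps$ this follows from $W^{2,1}_2\hookrightarrow L^4$. Along $\eps_j$ they converge almost everywhere to the corresponding expressions in $(n,c,u)$, since $\chi_\eps\to1$ locally uniformly by Dini's theorem. So they converge strongly in $L^2(Q_t)$. The gradients of $n_\eps$, $c_\eps$ and $u_\eps$ converge weakly in $L^2(Q_t)$. Each nonlinear term in the weak formulations is one of the listed functions, or a product of one of them with another or with a gradient. Hence all terms pass to the limit.
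\end{proof}

\noindent We now recall the linear theory that we need. Solutions of both problems are unique by the energy identity.

\begin{theoremext}\label{thm:linear}
Let $F,g\in L^2(\Omega\times(0,2))$ vanish for $t$ near $0$, and let $\alpha\in(0,1)$. There is $\gamma=\gamma(\alpha,\Omega)\in(0,1)$ such that the following implications hold on $\Ob\times[0,2]$, each with the corresponding norm estimate. The solution $z\in W^{2,1}_2$ of \eqref{eq:stokes} with $z(0)=0$ satisfies
\begin{align}
g\in L^q,\ 2\le q<\infty\quad&\Longrightarrow\quad z\in W^{2,1}_q,\tag{S1}\label{S1}\\
g\in C^{\alpha,\frac\alpha2}\quad&\Longrightarrow\quad z\in C^{2+\gamma,1+\frac\gamma2}.\tag{S2}\label{S2}
\end{align}
The weak solution of \eqref{eq:conormal} with $z(0)=0$ satisfies
\begin{align}
F\in L^8,\ g\in L^8\quad&\Longrightarrow\quad z\in C^{\gamma,\frac\gamma2},\tag{H0}\label{H0}\\
F\in C^{\alpha,\frac\alpha2},\ g\in L^8\quad&\Longrightarrow\quad z\in C^{1+\gamma,\frac{1+\gamma}2},\tag{H1}\label{H1}\\
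F\in C^{1+\alpha,\frac{1+\alpha}2},\ g\in C^{\alpha,\frac\alpha2}\quad&\Longrightarrow\quad z\in C^{2+\gamma,1+\frac\gamma2}.\tag{H2}\label{H2}
\end{align}
\end{theoremext}

\noindent Here \eqref{S1} is maximal regularity (\cite{GigaSohr}). Statement \eqref{S2} is Solonnikov's Schauder estimate \cite{Solonnikov} applied to $\cP g$. This function lies in $C^{\alpha/2,\alpha/4}$, because $g\in C^{\alpha/4}([0,2];C^{\alpha/2}(\Ob))$ and $\cP$ is bounded on $C^{\alpha/2}(\Ob)$. Statement \eqref{H0} is the De Giorgi--Nash estimate up to the boundary (\cite[Chapter VI]{LiebermanBook}). Statement \eqref{H1} is \cite[Theorem 1.1]{Lieberman} if $g=0$ and follows from the $W^{2,1}_8$-estimate of \cite[Section IV.9]{LSU} if $F=0$; the general case is the sum of the two. Finally, \eqref{H2} is \cite[Theorem IV.5.3]{LSU}.

We also use the parabolic Sobolev embeddings in two space dimensions (\cite[Lemma II.3.3]{LSU}): if $z\in W^{2,1}_q$ with $q\ge2$, then $z\in L^r$ for all $r<\infty$, $\nabla z\in L^{4q/(4-q)}$ if $q<4$, and $z\in C^{1+\alpha,(1+\alpha)/2}$ for some $\alpha>0$ if $q>4$. The bootstrap below is of the usual kind (cf.\ \cite{CaoLankeit}).

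\begin{lemma}\label{lem:hoelder}
There are $t_0>0$ and $\alpha\in(0,1)$ such that $n$, $c$ and $u$ are bounded in $C^{2+\alpha,1+\frac\alpha2}(\overline{Q_t})$, uniformly for $t\ge t_0$.
\end{lemma}

\begin{proof}
Write $z\in\cL^q$, $z\in\cW_q$ or $z\in\cC^k$ if the norm of $z$ in $L^q(Q_t)$, $W^{2,1}_q(Q_t)$ or $C^{k+\alpha,(k+\alpha)/2}(\overline{Q_t})$, respectively, is bounded for large $t$. In the last case, $\alpha\in(0,1)$ may depend on $z$ but not on $t$.

Let $\zeta$ be a smooth function of time that vanishes near $t-1$ and equals $1$ on $[t,t+1]$, obtained by translating a fixed function. If $z$ solves \eqref{eq:stokes} or \eqref{eq:conormal}, then $\zeta z$ solves the same problem on $(t-1,t+1)$ with zero initial value and data $\zeta F$ and $\zeta g+\zeta'z$. So each implication in Theorem~\ref{thm:linear} holds for the classes just defined, provided that $z$ itself lies in the class required of $g$. This proviso is met at every step below.

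We start from $u\in\cW_2$ and $n,c,g_c\in\cL^8$. In particular, $u\in\cL^r$ for all $r<\infty$. By \eqref{S1} and the embeddings,
\[
\nabla u\in\cL^4\;\Rightarrow\;g_u\in\cL^3\;\Rightarrow\;u\in\cW_3\;\Rightarrow\;\nabla u\in\cL^{12}\;\Rightarrow\;g_u\in\cL^8\;\Rightarrow\;u\in\cW_8\subseteq\cC^1.
\]
Next, \eqref{H0} and \eqref{H1} give, first for $c$ and then for $n$,
\begin{align*}
F_c\in\cL^8\;&\Rightarrow\;c\in\cC^0\;\Rightarrow\;F_c\in\cC^0\;\Rightarrow\;c\in\cC^1,\\
F_n\in\cL^8\;&\Rightarrow\;n\in\cC^0\;\Rightarrow\;F_n\in\cC^0\;\Rightarrow\;n\in\cC^1.
\end{align*}
Now $F_c\in\cC^1$ and $g_c\in\cC^0$, so $c\in\cC^2$ by \eqref{H2}. Then $\nabla c\in\cC^1$, and $F_n\in\cC^1$ because $S$ is of class $C^2$. Hence $n\in\cC^2$ by \eqref{H2}. Finally, $g_u\in\cC^0$ because $\nabla\phi$ is Lipschitz, so $u\in\cC^2$ by \eqref{S2}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:smooth}}

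\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Take $t_0\ge T+2$ as in Lemma~\ref{lem:hoelder}. After modification on a null set, $n$, $c$ and $u$ belong to $C^{2,1}(\Ob\times[t_0,\infty))$. The equations for $n$ and $c$ in Lemma~\ref{lem:limit} and the boundary conditions \eqref{eq:bc} therefore hold pointwise. The field
\[
h\coloneqq u_t+(u\cdot\nabla)u-\Delta u-n\nabla\phi
\]
is continuous on $\Ob\times[t_0,\infty)$ and satisfies $\cP h=0$, so $h(\cdot,t)$ is a gradient. Integrating it along segments from a fixed point of $\Omega$ gives $P\in C^{1,0}(\Ob\times[t_0,\infty))$ with $\nabla P=h$.

Let $t_k\to\infty$. By Lemma~\ref{lem:hoelder} and the Arzel\`a--Ascoli theorem, a subsequence of the translates $(n,c,u)(\cdot,t_k+\cdot)$ converges in $C^{2,1}(\Ob\times[0,1])$. By \eqref{eq:decay}, the limit is $(\nb,0,0)$. As the sequence $(t_k)$ was arbitrary, $(n,c,u)(\cdot,t)\to(\nb,0,0)$ in $C^2(\Ob)$ as $t\to\infty$.
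\end{proof}

\end{document}
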